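\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newcommand{\EE}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\ROS}{_{\mathrm{ROS}}}
\newcommand{\sfw}{B^{fw}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A short proof of the waiting time asymptotics\\
for service in random order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $GI/G/1$ queue in which waiting customers are served in
random order. Boxma, Foss, Lasgouttes and N\'u\~nez Queija found the tail
asymptotics of its stationary waiting time when the service time
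distribution is long-tailed and dominatedly varying. We give a short,
self-contained proof of their theorem. It takes place within a single busy
period and consists of one drift inequality and one fluid limit.

The four terms of the original formula merge into a single expectation,
and the only tail assumption needed is dominated variation of the residual
service time.
\end{abstract}

\section{Introduction}

In a single server queue with Random Order of Service (ROS), each new
service goes to a customer drawn uniformly from those who are waiting. For
Poisson arrivals, the transform of the stationary waiting time $W\ROS$ goes
back to Kingman~\cite{Kingman} and Le Gall~\cite{LeGall}, and
Flatto~\cite{Flatto} found the exact tail behavior in the $M/M/1$ case.
Heavy-tailed service times were treated by Boxma, Foss, Lasgouttes and
N\'u\~nez Queija~\cite{BFLN}. Their main result, Theorem~3.2
of~\cite{BFLN}, expresses $\PP(W\ROS>x)$ asymptotically as a sum of four
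terms, for the $GI/G/1$ queue with service times in the class
$\mathcal L\cap\mathcal D$ (see Appendix~\ref{app:classes}). Kim, Kim and
Kim~\cite{KKK} later analyzed retrial queues with regularly varying service
times by comparison with the ROS queue.

The proof in~\cite{BFLN}, which is the only one we know for general
arrivals, tags a customer in the stationary queue and searches its past for
a large service time. It starts from known tail asymptotics of the busy
period. From these it derives the tail of the residual busy period, a
single big jump principle in the spirit of Baccelli and Foss~\cite{BF}, and
the tail of the residual service time seen by an arrival. It then estimates
separately the three cases in which the large service ends before, during
or after the first $x$ time units of the tagged customer's stay.

The purpose of the present paper is to prove the theorem without these
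steps. Instead of tagging one customer, we count all customers of one busy
period who wait longer than $x$. The three cases then belong to a single
fluid picture, and one convergence in mean gives the upper and the lower
bound together. What the fluid picture leaves out is at most the time that
a random walk with negative drift spends above a high level. The mean of
that time can be bounded by a drift inequality, so no asymptotic result
from the theory of heavy tails is required.

Several ingredients are borrowed. The fluid computation of the chance of
losing many successive draws is essentially that of Lemma~3.1
in~\cite{BFLN}. That a long busy period is caused by one large service near
its beginning is the idea behind Zwart's work~\cite{Zwart}; see also Foss
and Miyazawa~\cite[Corollary~3.1]{FM}. The cycle formula is a familiar
route to stationary tails, taken recently by Pang and You~\cite{PY} for a
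different model. Summing a drift inequality up to a stopping time is the
comparison argument of Meyn and Tweedie~\cite[Chapter~14]{MT}, and Denisov
and Wachtel~\cite{DW} have applied test functions of another kind to maxima
of heavy-tailed random walks. We use none of the results of these works.

The paper is organized as follows. Section~\ref{prelim} reduces the problem
to one busy period and shows that busy periods without an early large
service may be neglected. Section~\ref{global} contains the fluid limit and
the main theorem, which we obtain in the form
\begin{equation}\label{eq:intro}
  \PP(W\ROS>x)\sim\frac1\alpha\,\EE\bigl[B\,\phi(x/B)\bigr],
  \qquad x\to\infty .
\end{equation}
Here $\alpha$ is the mean inter-arrival time, $B$ is a service time, $\phi$
is the explicit function~(\ref{eq:phi}), and $\sim$ means that the ratio of
the two sides tends to~$1$. The right-hand side of~(\ref{eq:intro}) is
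exactly equal to the four-term sum of~\cite{BFLN}. In Section~\ref{rv} we
recover the explicit constant of the regularly varying case.
Appendix~\ref{app:classes} defines the classes of distributions and checks
the one property of them that we use.

\begin{remark}
Our hypothesis is $\sfw\in\mathcal D$, where $\sfw$ is the residual service
time:
\[
  \PP(\sfw>x)=\frac{1}{\EE B}\int_x^\infty\PP(B>u)\,\dd u
             =\frac{\EE(B-x)^+}{\EE B}.
\]
This is strictly weaker than $B\in\mathcal L\cap\mathcal D$. For instance,
it allows $\PP(B=2^j)=3\cdot4^{-j}$, $j\ge1$, which is not long-tailed.
\end{remark}

\section{Preliminaries: Counting within a busy period}
\label{prelim}

The \emph{input} of the queue consists of two independent i.i.d.\
sequences: inter-arrival times $t_1,t_2,\dots$ with mean $\alpha$ and
service times $B_1,B_2,\dots$ with mean $\beta$. We assume
$0<\beta<\alpha<\infty$ and put $\rho=\beta/\alpha$. The draws do not
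depend on the service times of the candidates, so we may, as
in~\cite{BFLN}, let $B_n$ be the length of the $n$th service to be carried
out. Write
\[
  T_n=t_1+\dots+t_n,\qquad D_n=B_1+\dots+B_n,\qquad T_0=D_0=0 .
\]
Customer $i\ge0$ arrives at time $T_i$, and customer $0$ finds the system
empty. A customer who arrives at the instant of a draw takes part in it
(see Remark~\ref{rem:ties}). The first busy period then consists of the
customers $0,\dots,\tau-1$, where
\[
  \tau=\min\{n\ge1: D_n<T_n\},
\]
and its services begin at the times $D_0,\dots,D_{\tau-1}$.

Let $N(x)$ be the conditional expectation, given the input, of the number
of customers in this busy period who wait longer than $x$. Each such
customer enters service after time $x$, so
\begin{equation}\label{eq:count}
  N(x)\le\#\{n<\tau: D_n>x\}.
\end{equation}

Besides the strong law of large numbers, we need two textbook facts. First,
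a random walk whose increments have a finite negative mean falls below any
fixed level in finite expected time~\cite[Chapter~3]{Gut}. In particular,
$\EE\tau<\infty$. Second, a regenerative sequence with aperiodic cycle
length of finite mean has a limiting distribution, and the limiting
probability of a set is the mean number of visits to it per cycle divided
by the mean cycle length~\cite[Chapter~VI]{Asmussen}. The waiting times
regenerate with each busy period, and $\PP(\tau=1)=\PP(B_1<t_1)>0$. Hence
\begin{equation}\label{eq:cycle}
  \PP(W\ROS>x)=\frac{\EE N(x)}{\EE\tau}.
\end{equation}

Throughout, $C$ denotes a finite constant that depends only on the
distributions of $B_1$ and $t_1$ and may change from line to line. The
hypothesis $\sfw\in\mathcal D$ enters only through the following bound
(Lemma~\ref{lem:classes}): for some $r\ge1$,
\begin{equation}\label{eq:tail}
  m(ux)\le C u^{1-r}\,\PP(\sfw>x),\qquad 0<u\le1,\ x>0,
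\end{equation}
where $m(x)=\EE[B;\,B>x]$.

For an integer $K\ge1$ and $\eps>0$, we partition the probability space
according to which of the first $K$ services of the busy period, if any, is
the first to exceed $\eps x$:
\begin{align*}
  H_k&=\{\tau\ge k,\ B_j\le\eps x\text{ for all }j<k,\ B_k>\eps x\},
       \qquad k=1,\dots,K,\\
  R&=\{B_k\le\eps x\text{ for all }k\le\min(\tau,K)\}.
\end{align*}
The next proposition disposes of $R$, including all busy periods in which
large services occur only later. Of the service discipline it uses nothing
but~(\ref{eq:count}).

\begin{prop}\label{prop:rest}
If $\sfw\in\mathcal D$, then for all $K\ge1$, $0<\eps\le1/K$ and $x>0$,
\[
  \EE[N(x);\,R]\le
  C\bigl(K^{r+2}\eps+\EE(\tau-K)^+\bigr)\,\PP(\sfw>x).
\]
\end{prop}

\begin{proof}
Define
\[
  g(u)=\min\{1,u^+/x\}^r,\qquad G(u)=\int_0^u g(v)\,\dd v,
  \qquad u\in\mathbb R .
\]
The function $G$ is non-negative, non-decreasing and convex. Since
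$g(B)=\int_0^1ru^{r-1}\ind{B>ux}\,\dd u$, the bound~(\ref{eq:tail}) gives
\begin{equation}\label{eq:moments}
  \EE[Bg(B)]\le C\,\PP(\sfw>x),\qquad
  \EE[Bg(B);\,B\le\eps x]\le C\eps\,\PP(\sfw>x).
\end{equation}

\emph{A random walk.}
Fix $\theta\in(\rho,1)$, and then $L$ so large that the variables
$\xi_n=B_n-\min(\theta t_n,L)$ have negative mean. Put
$Y_n=\xi_1+\dots+\xi_n$. For $n<\tau$ we have $T_n\le D_n$, and so
$Y_n\ge(1-\theta)D_n$. On $R$ we have $D_n\le K\eps x\le x$ for
$n\le\min(\tau,K)$. Thus~(\ref{eq:count}) implies
\begin{equation}\label{eq:occupation}
  N(x)\le(1-\theta)^{-r}\sum_{K\le n<\tau}g(Y_n)\qquad\text{on }R .
\end{equation}

\emph{The drift inequality.}
Fix $\eta>0$ so small that $a=-\EE\xi_1-\eta\,\EE|\xi_1|$ is positive. For
all $w,w'\ge0$,
\[
  |(w')^r-w^r|\le\eta w^r+C|w'-w|^r .
\]
(By homogeneity take $w=1$. The first term on the right suffices for $w'$
near $1$, and the second suffices elsewhere.) We apply this with
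$w=g(u)^{1/r}$ and $w'=g(u+v)^{1/r}$, for which $|w'-w|^r\le g(|v|)$. By
convexity of $G$,
\[
  G(u+v)-G(u)\le v\,g(u+v)\le(v+\eta|v|)\,g(u)+C|v|\,g(|v|).
\]
Now $|\xi_1|\le\max(B_1,L)$ and $g(L)\le\EE[Bg(B)]/m(L)$, so
$\EE[|\xi_1|g(|\xi_1|)]\le C\,\EE[Bg(B)]$. Taking $v=\xi_1$ and
using~(\ref{eq:moments}), we obtain
\begin{equation}\label{eq:drift}
  \EE G(u+\xi_1)-G(u)\le-a\,g(u)+C\,\PP(\sfw>x),\qquad u\in\mathbb R .
\end{equation}

\emph{Summation.}
For $n\ge K$, the increment $\xi_{n+1}$ is independent of $Y_n$ and the
event $R\cap\{\tau>n\}$ jointly. Hence~(\ref{eq:drift}) gives
\[
  \EE[G(Y_{n+1})-G(Y_n);\,R,\,\tau>n]
  \le-a\,\EE[g(Y_n);\,R,\,\tau>n]+C\,\PP(\sfw>x)\,\PP(\tau>n).
\]
Summed over $K\le n<M$, the left-hand side telescopes to
$\EE[G(Y_{\min(\tau,M)})-G(Y_K);\,R,\,\tau>K]$. Using $G\ge0$ and letting
$M\to\infty$, we find
\[
  a\,\EE\Bigl[\sum_{K\le n<\tau}g(Y_n);\,R\Bigr]
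  \le\EE[G(Y_K);\,R,\,\tau>K]+C\,\PP(\sfw>x)\,\EE(\tau-K)^+ .
\]
Finally, $Y_K\le K\max_{k\le K}B_k$ and $G(Ku)\le K^{r+1}ug(u)$ for
$u\ge0$. On $R\cap\{\tau>K\}$ all of $B_1,\dots,B_K$ are at most $\eps x$,
so the first term on the right is at most
$K^{r+2}\,\EE[Bg(B);\,B\le\eps x]$. The proposition now follows
from~(\ref{eq:moments}) and~(\ref{eq:occupation}).
\end{proof}

\section{The waiting time tail under random order of service}
\label{global}

For $n<\tau$, the number of candidates in the draw at time $D_n$ is
\[
  Q_n=\#\{i\ge0:T_i\le D_n\}-n ,
\]
which is determined by the input. Note that $Q_{\tau-1}=1$. Customer
$i<\tau$ waits longer than $x$ precisely when it loses every draw in
$[T_i,T_i+x]$. Therefore
\begin{equation}\label{eq:product}
  N(x)=\sum_{i<\tau}\pi_i(x),\qquad
  \pi_i(x)=\prod_{n<\tau:\ T_i\le D_n\le T_i+x}\Bigl(1-\frac1{Q_n}\Bigr).
\end{equation}

We evaluate this sum when one service has a large length $z$. Put
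$b=1/(1-\rho)$ and, for $0<s<b$ and $y\ge0$,
\begin{equation}\label{eq:phi}
  p(s,y)=\left(\frac{(b-\max\{1,s+y\})^+}{b-\max\{1,s\}}\right)^{b},
  \qquad
  \phi(y)=\int_0^b p(s,y)\,\dd s .
\end{equation}
With $z$ as the unit of time, $b$ will be the length of the busy period,
and $p(s,y)$ the probability that a customer arriving at time $s$ waits
longer than $y$. The function $\phi$ is continuous, is bounded by $b$, and
vanishes on $[b,\infty)$. Let
\[
  f_x(z)=\frac z\alpha\,\phi(x/z),\qquad f_x(0)=0 .
\]
We write $\EE_{k,z}$ for expectation in the system in which $B_k$ is
replaced by the constant $z$. The following lemma needs no assumption on
the tails.

\begin{lemma}\label{lem:fluid}
For every $k\ge1$, as $z\to\infty$,
\[
  \EE_{k,z}\Bigl[\,\sup_{x\ge0}|N(x)-f_x(z)|;\ \tau\ge k\Bigr]=o(z).
\]
\end{lemma}

\begin{proof}
We let $z$ vary and keep the rest of the input fixed. The event
$\{\tau\ge k\}$ does not depend on $z$.

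\emph{Almost sure convergence.}
By the strong law of large numbers, almost surely
\[
  T_n=n\alpha+o(z),\qquad D_n=z+n\beta+o(z),\qquad
  Q_n=\frac z\alpha-(1-\rho)n+o(z),
\]
uniformly for $n$ between $k$ and any fixed multiple of $z$. Fix such an
outcome in $\{\tau\ge k\}$. Then $\tau/z\to1/(\alpha-\beta)=b/\alpha$ and
$D_{\tau-1}/z\to b$.

Take $y\ge0$, $0<s<b$ and $i=\lfloor sz/\alpha\rfloor$, so that
$T_i/z\to s$. If $s+y>b$, then for large $z$ the product $\pi_i(yz)$
contains the factor $1-1/Q_{\tau-1}=0$. If $s+y<b$, then for large $z$ it
involves only indices $n\ge k$. Up to $o(z)$ indices at either end, they
run from $(s-1)^+z/\beta$ to $(s+y-1)^+z/\beta$, and in this range $Q_n/z$
stays bounded away from zero. So $\log\pi_i(yz)$ is asymptotically a
Riemann sum:
\[
  \log\pi_i(yz)\to
  -\int_{(s-1)^+/\beta}^{(s+y-1)^+/\beta}\frac{\dd w}{1/\alpha-(1-\rho)w}
  =\log p(s,y).
\]
Thus $\pi_i(yz)\to p(s,y)$ whenever $s+y\ne b$. By bounded convergence,
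\[
  \frac{N(yz)}z
  =\frac1\alpha\int_0^{\alpha\tau/z}\pi_{\lfloor sz/\alpha\rfloor}(yz)\,\dd s
  \to\frac{\phi(y)}\alpha .
\]
The left-hand side is non-negative and non-increasing in $y$, and the limit
is continuous and vanishes for $y\ge b$. The convergence is therefore
uniform in $y\ge0$, which means that $\sup_x|N(x)-f_x(z)|/z\to0$.

\emph{Convergence in mean.}
The last ratio is at most $\tau/z+b/\alpha$. Let $\sigma_1,\sigma_2,\dots$
be the successive numbers of steps that the random walk with increments
$B_n-t_n$, $n>k$, takes to fall by more than $1$. They are i.i.d.\ with
finite mean and independent of $D_{k-1}$. Since $D_k-T_k\le z+D_{k-1}$,
\[
  \frac\tau z\le
  \frac1z\Bigl(k+\sum_{j=1}^{\lceil z+D_{k-1}\rceil}\sigma_j\Bigr).
\]
The right-hand side tends to $\EE\sigma_1$ almost surely, and so does its
expectation. The generalized dominated convergence theorem completes the
proof.
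\end{proof}

We can now prove Theorem~3.2 of~\cite{BFLN}, under the weaker hypothesis.

\begin{theorem}\label{thm:main}
Consider the $GI/G/1$ ROS queue with $\rho<1$. If $\sfw\in\mathcal D$, and
in particular if $B\in\mathcal L\cap\mathcal D$, then
\begin{equation}\label{eq:main}
  \PP(W\ROS>x)\sim\EE f_x(B),\qquad x\to\infty .
\end{equation}
Moreover, for every $x>0$, with $c=\frac{1-\rho}{\alpha\rho}$,
\begin{align}
  \EE f_x(B)={}&\rho\,\PP(\sfw>x)\nonumber\\
  &+\int_0^{cx}\dd v\int_{(v\alpha+x)(1-\rho)}^{v\alpha+x}\dd\PP(B\le z)
    \left(1-\frac{(x+v\alpha-z)(1-\rho)}{\rho z}\right)^{\frac1{1-\rho}}
    \nonumber\\
  &+\int_{cx}^\infty\dd v\int_{v\alpha}^{v\alpha+x}\dd\PP(B\le z)
    \left(1-\frac{(x+v\alpha-z)(1-\rho)}{\rho z}\right)^{\frac1{1-\rho}}
    \nonumber\\
  &+\int_{cx}^\infty\dd v\int_{(v\alpha+x)(1-\rho)}^{v\alpha}\dd\PP(B\le z)
    \left(1-\frac{x(1-\rho)}{z-v\alpha(1-\rho)}\right)^{\frac1{1-\rho}}.
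    \label{eq:four}
\end{align}
\end{theorem}

\begin{proof}
We begin with the identity. Substituting $s=v\alpha/z$ in~(\ref{eq:phi})
gives
\[
  f_x(z)=\int_0^{bz/\alpha}p\Bigl(\frac{v\alpha}z,\frac xz\Bigr)\,\dd v .
\]
The integrand vanishes unless $z>(v\alpha+x)(1-\rho)$, and this inequality
implies $v<bz/\alpha$. We integrate against $\dd\PP(B\le z)$ and split the
region $z>(v\alpha+x)(1-\rho)$ into three parts.
\begin{enumerate}
\item If $z>v\alpha+x$, the integrand is $1$. This part contributes
  $\EE(B-x)^+/\alpha=\rho\,\PP(\sfw>x)$.
\item If $v\alpha<z\le v\alpha+x$, the integrand is
  $\bigl(1-\frac{x+v\alpha-z}{(b-1)z}\bigr)^b$. Since
  $v\alpha>(v\alpha+x)(1-\rho)$ exactly when $v>cx$, this part gives the
  second and third terms.
\item If $z\le v\alpha$, which forces $v>cx$, the integrand is
  $\bigl(1-\frac{x}{bz-v\alpha}\bigr)^b$. This part gives the fourth term.
\end{enumerate}
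This proves~(\ref{eq:four}). In particular,
$\EE f_x(B)\ge\rho\,\PP(\sfw>x)$.

For~(\ref{eq:main}), fix $K\ge1$ and $0<\eps\le\min(1/K,1/b)$, and let
$k\le K$. Conditioning on $B_k$ and applying Lemma~\ref{lem:fluid} and
then~(\ref{eq:tail}), we get, as $x\to\infty$,
\[
  \EE\bigl[|N(x)-f_x(B_k)|;\,H_k\bigr]
  =o\bigl(m(\eps x)\bigr)=o\bigl(\PP(\sfw>x)\bigr).
\]
Since $f_x(z)=0$ for $z\le\eps x$, independence gives
\[
  \EE[f_x(B_k);\,H_k]
  =\PP(\tau\ge k,\ B_j\le\eps x\text{ for all }j<k)\;\EE f_x(B).
\]
Hence $\EE[N(x);\,H_k]/\EE f_x(B)\to\PP(\tau\ge k)$. The sum of these
limits over $k\le K$ is $\EE\tau-\EE(\tau-K)^+$. Adding the contribution of
$R$, which is bounded in Proposition~\ref{prop:rest}, we conclude that
\[
  \limsup_{x\to\infty}\left|\frac{\EE N(x)}{\EE f_x(B)}-\EE\tau\right|
  \le C\bigl(K^{r+2}\eps+\EE(\tau-K)^+\bigr).
\]
Let $\eps\downarrow0$ and then $K\to\infty$. In view of~(\ref{eq:cycle}),
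this yields~(\ref{eq:main}).
\end{proof}

\begin{remark}\label{rem:ties}
The convention for ties is immaterial. If a draw takes place before any
arrival at the same instant, one puts $\tau=\min\{n\ge1:D_n\le T_n\}$,
replaces $T_i\le D_n$ by $T_i<D_n$ in the definitions of $Q_n$ and $\pi_i$,
and sets $Q_0=1$ and $\pi_0=0$. The proofs are unchanged.
\end{remark}

\section{The $GI/G/1$ queue with regularly varying service times}
\label{rv}

Theorem~4.1 of~\cite{BFLN} gives an explicit constant for Poisson arrivals
and regular variation of index $-\nu\in(-2,-1)$. It is obtained there from
transforms and then reconciled with the four-term formula. The same
constant can be read off from~(\ref{eq:main}).

\begin{corollary}
Suppose that $\PP(B>x)$ is regularly varying with index $-\nu$, $\nu>1$,
and put $\gamma=\rho/(1-\rho)$. Then
$\PP(W\ROS>x)\sim\gamma\,h(\rho,\nu)\,\PP(\sfw>x)$ as $x\to\infty$, where
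\[
  h(\rho,\nu)=\int_0^1\Bigl[\gamma(\gamma u)^{\nu-1}(1-u)^{b}
              +(1+\gamma u)^\nu(1-u)^{b-1}\Bigr]\dd u .
\]
\end{corollary}

\begin{proof}
Regular variation implies $B\in\mathcal D$, so Theorem~\ref{thm:main}
applies. Let $U$ be independent of $B$, with density $b(1-u)^{b-1}$ on
$(0,1)$. Then $p(s,y)=\PP(\omega_s>y)$, where $\omega_s=1-s+\gamma U$ for
$s\le1$ and $\omega_s=(b-s)U$ for $1<s<b$. Thus
\[
  \EE f_x(B)=\frac1\alpha\int_0^b\EE\,m(x/\omega_s)\,\dd s .
\]
By Karamata's theorem~\cite[Section~1.5]{BGT},
$\int_x^\infty\PP(B>u)\,\dd u\sim x\,\PP(B>x)/(\nu-1)$. Hence
$m(x)\sim\nu\beta\,\PP(\sfw>x)$, and $m$ is regularly varying with index
$1-\nu$. As $m(x/\omega_s)\le m(x/b)$, bounded convergence gives
\[
  \frac{\EE f_x(B)}{\PP(\sfw>x)}
  \to\rho\,\EE\int_0^b\nu\,\omega_s^{\nu-1}\,\dd s
  =\rho\,\EE\bigl[(1+\gamma U)^\nu+\gamma(\gamma U)^{\nu-1}(1-U)\bigr]
  =\gamma\,h(\rho,\nu). \qedhere
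\]
\end{proof}

\appendix
\section{Long tails and dominated variation}
\label{app:classes}

Let $X\ge0$ be a random variable with unbounded support. It is
\emph{long-tailed}, $X\in\mathcal L$, if $\PP(X>x+1)\sim\PP(X>x)$. It is
\emph{dominatedly varying}, $X\in\mathcal D$, if there is a $\delta>0$ such
that $\PP(X>2x)\ge\delta\,\PP(X>x)$ for all $x\ge0$. Its tail is
\emph{regularly varying} with index $-\nu$ if
$\PP(X>ux)/\PP(X>x)\to u^{-\nu}$ as $x\to\infty$, for every $u>0$.

\begin{lemma}\label{lem:classes}
If $B\in\mathcal D$, then $\sfw\in\mathcal D$. If $\sfw\in\mathcal D$, then
(\ref{eq:tail}) holds for some $r\ge1$.
\end{lemma}

\begin{proof}
The first claim follows by integrating $\PP(B>2u)\ge\delta\,\PP(B>u)$ over
$u>x$. For the second, choose $r\ge1$ such that
$\PP(\sfw>x/2)\le2^{r-1}\PP(\sfw>x)$ for all $x$. By iteration,
$\PP(\sfw>ux)\le(2/u)^{r-1}\PP(\sfw>x)$ for $0<u\le1$. Since
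$B\ind{B>y}\le2(B-y/2)^+$ for $y\ge0$,
\[
  m(ux)\le2\beta\,\PP(\sfw>ux/2)\le2\beta\,(4/u)^{r-1}\,\PP(\sfw>x).
  \qedhere
\]
\end{proof}

\end{document}
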